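# Evolutionary Algorithms with Populations on Linear Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(\mu+1)$-EA maintains $\mu$ points of $\{0,1\}^n$. In each step it mutates one of them with rate $c/n$ and discards a worst point. Its optimization time on linear functions is well understood for $\mu=1$, while for $\mu\ge2$ near-linear bounds were known only for special weights. We prove the bound $\frac{e^c}{c}n\ln n+O(\mu n\log\mu+n\sqrt{\log n})$ for every linear function and every $\mu$. We also show that the binary value function needs $\Omega(\mu n\log\mu)$ steps if $\mu\le n^{1/3}$. In this range the worst case over all linear functions is therefore $\Theta(n\log n+\mu n\log\mu)$. The upper bound is a special case of a theorem on elitist mutation-based algorithms, in which the population enters only through its takeover time.

## 1 Introduction

Evolutionary algorithms work with populations, but much of their theory concerns populations of size one. The simplest algorithm with a real population is the *$(\mu+1)$-EA*. To maximize $f:\{0,1\}^n\to\mathbb R$, it starts from $\mu$ random search points. In every step it picks one of them at random, creates an *offspring* by flipping each bit independently with probability $c/n$, and deletes a worst of the $\mu+1$ points. The *optimization time* is the number of offspring created until a maximum appears. The standard test class is that of *linear functions* $f(x)=\sum_i a_ix_i$ with nonzero weights. Its extreme members are OneMax, with $a_i=1$, and BinVal, with $a_i=2^{n-i}$.

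For $\mu=1$, Droste, Jansen and Wegener [6] proved the bound $\Theta(n\log n)$ for $c=1$. Doerr and Goldberg [3] extended it to all constants $c$, and Witt [12] obtained $(1\pm o(1))\frac{e^c}{c}n\ln n$. Lengler and Steger [9] gave a self-contained proof of this result. Doerr and Künnemann [5] treated one parent with $\lambda$ offspring.

Several parents cause a new difficulty. Points of almost equal fitness may have very different zero bits, and a lineage full of harmful mutations may take over. On monotone functions this can make the optimization time superpolynomial [10]. For OneMax the answer is $\Theta(n\log n+\mu n)$ [11, 1]. For BinVal, Krejca, Neumann and Witt [8] recently gave the first near-linear bound, $O(\mu^5n\log(n/\mu^4))$. Belder, Lengler and Ravi [2] improved it to $O(\mu\log\mu\cdot n\log n)$. They asked whether the analysis extends to all linear functions, whether the factor $\mu\log\mu$ is needed, and whether crossover can be included. Their experiments suggested $\Theta(n\log n+\mu n)$ for BinVal.

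We settle the first two questions. On every linear function the $(\mu+1)$-EA needs $O(n\log n+\mu n\log\mu)$ steps in expectation, and for $\mu\log\mu=o(\log n)$ it needs $(1\pm o(1))\frac{e^c}{c}n\ln n$ steps (Section 4.1). For $\mu\le n^{1/3}$, BinVal attains the general bound (Section 4.2). So the formula suggested by the experiments fails for large populations. We answer the third question for constant $\mu$ (Section 3).

The compressed weights in Section 2 are Witt's [12]. The division into a start phase and an end phase, and the view of heavy bits as noise for light bits, appear in [9]. Bounding the depth of family trees goes back to [11]. That prefixes evolve autonomously on BinVal was used in [2, 5].

## 2 Basic Tools

Throughout, $c>0$ is constant and $n$ is sufficiently large. Hidden constants depend only on $c$, except in Section 3. We put $p=c/n$ and $q=p(1-p)^{n-1}$. Then $(1-p)^n\ge e^{-c}/2$ and $p\le 2e^cq$. The *mask* of a step is the set of positions that it flips.

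We use additive drift [7] and multiplicative drift [4] in the following form.

**Theorem 1.** *Let $(Y_k)$ be a non-negative process, observed until a stopping time $\kappa$. Suppose that the passage from $Y_k$ to $Y_{k+1}$ takes $D_k\ge1$ steps. Write $\mathbb E_k$ for the expectation given the history before this passage.*

*(a) If $\mathbb E_k[D_k]\le\alpha\,\mathbb E_k[Y_k-Y_{k+1}]$ for all $k<\kappa$, then $\mathbb E[\sum_{k<\kappa}D_k]\le\alpha\,\mathbb E[Y_0]$ and $\mathbb E[Y_\kappa]\le\mathbb E[Y_0]$.*

*(b) If $Y_k\in\{0\}\cup[1,a]$ and $\mathbb E_k[Y_{k+1}]\le(1-\gamma)Y_k$, then the expected number of passages until $Y_k=0$ is at most $(1+\ln a)/\gamma$.*

Part (a) follows by summing over $k$ and applying Fatou's lemma.

By symmetry we may assume that the weights of $f$ are $0<w_1\le\dots\le w_n$. Maximizing $f$ then means minimizing the *deficit* $F(y)=\sum_{j:y_j=0}w_j$. For a parameter $C>0$ define
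$$g_1=1,\qquad g_j=\min\Big\{\Big(1+\frac Cn\Big)^{j-1},\ g_{j-1}\frac{w_j}{w_{j-1}}\Big\},\qquad \rho_j=\frac{g_j}{w_j}.$$

**Lemma 2.** *We have $\rho_1\ge\dots\ge\rho_n$ and $1=g_1\le\dots\le g_n\le e^C$. For every $i$,*
$$\sum_{j:\rho_j>\rho_i}g_j\le\frac nC\,g_i.\tag{1}$$

*Proof.* The first claims are immediate from the definition. Let $k\le i$ be minimal with $\rho_k=\rho_i$. Then $g_k=(1+C/n)^{k-1}$, and the sum is at most $\sum_{j<k}(1+C/n)^{j-1}\le g_kn/C$. ∎

Let $G^*(y)=\sum_{j:y_j=0}g_j$. We also need a flattened version of $G^*$. Fix an index $m$, put $\rho=\rho_m$, and fix a set $J\subseteq\{m,\dots,n\}$ that contains all $j$ with $\rho_j<\rho$. The positions in $J$ are called *heavy*. Put
$$\hat\rho_j=\min\{\rho_j,\rho\},\qquad \hat g_j=\hat\rho_jw_j,\qquad G(y)=\sum_{j:y_j=0}\hat g_j.$$
Then $\hat g_j=g_j$ for $j\ge m$, and $\hat\rho_j=\rho$ for $j\notin J$. Moreover,
$$G\le\rho F,\qquad G\le G^*\le G+\sum_{j<m}g_j.\tag{2}$$
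For $i\in J$ let $I(i)=\{j:\hat\rho_j>\hat\rho_i\}$. By (1), $\sum_{j\in I(i)}\hat g_j\le g_in/C$. The *penalty* for going from $y$ to $z$ is
$$\pi(y,z)=\sum_{i\in J:\ y_i=0,\,z_i=1}\ \ \sum_{j\in I(i):\ y_j=1,\,z_j=0}\hat g_j .$$

**Lemma 3.** *For all $y,z$ we have $G(z)\le G(y)+\rho\max\{F(z)-F(y),0\}+\pi(y,z)$.*

*Proof.* Let $Z$ and $D$ be the sets of positions that change from 0 to 1 and from 1 to 0, respectively. If $Z\cap J=\emptyset$, put $r=\rho$. Otherwise put $r=\hat\rho_i$ for $i=\max(Z\cap J)$. Then
$$G(z)-G(y)-r\,(F(z)-F(y))=\sum_{j\in D}(\hat\rho_j-r)w_j-\sum_{j\in Z}(\hat\rho_j-r)w_j.$$
The first sum is at most $\pi(y,z)$, the second is non-negative, and $0<r\le\rho$. ∎

The next lemma bounds all penalties that can arise in a period, whatever selection does.

**Lemma 4.** *Consider a period of steps that ends at a stopping time. Suppose that at any moment its expected remaining length is at most $L\ge1$. In each step $s$, let a point $y(s)$ with $G(y(s))\le a$ be determined before the mask is drawn. Then there is a random variable $\Lambda\ge0$ with*
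$$\mathbb E[\Lambda]\le\frac{3c^2L^2a}{nC}$$
*such that $\pi(y,z)\le\Lambda$ whenever $z$ differs from $y$ only in positions flipped in steps $s$ with $y(s)=y$.*

*Proof.* Let $\Lambda$ be the sum of $\hat g_j$ over all steps $s\le s'$ of the period, all heavy zeros $i$ of $y(s)$ and all $j\in I(i)$ such that one of $i,j$ is flipped in step $s$ and the other in step $s'$. This dominates the penalties in question.

Fix $s$. The sum of $\hat g_j$ over all eligible pairs $(i,j)$ is at most $an/C$. Each pair is counted at most $p^2$ times in expectation with $s'=s$, and at most $2p\cdot pL$ times with $s'>s$. Hence $\mathbb E[\Lambda]\le L(2L+1)p^2an/C$. ∎

## 3 Example: Small Populations with Crossover

These tools already suffice for populations of constant size. In each step, the *$(\mu+1)$-GA* does one of two things. It either picks one uniformly random parent, or it picks two independently and recombines them by an operator that takes each bit from one of the two. It then mutates the result and deletes a worst point, breaking ties uniformly at random.

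**Theorem 5.** *For constant $\mu$ and $c$, the $(\mu+1)$-GA optimizes every linear function in $O(n\log n)$ expected steps.*

*Proof.* Let $y$ be a best member of the population. With probability at least $e^{-c}/(2\mu^2(\mu+1))$, a step creates a copy of $y$ and deletes a point different from $y$, if there is one. So with some constant probability $\alpha>0$, the next $\mu$ steps fill the population with copies of $y$.

Cut the run at the times when all members are equal. At any moment, the expected time until the next cut is at most $L=\mu/\alpha$. Suppose that a period leads from copies of $y$ to copies of $z$. Then $F(z)\le F(y)$, and $z$ differs from $y$ only in mutated positions. Lemmas 3 and 4 with $m=1$ and $J=[n]$ give $G(z)\le G(y)+\Lambda$.

For each zero $i$ of $y$, with probability at least $q\alpha$ the first mask is $\{i\}$ and this offspring then fills the population. In that case $G(z)=G(y)-g_i$. Thus
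$$\mathbb E[G(z)]\le\Big(1-q\alpha+\frac{3c^2L^2}{nC}\Big)G(y)\le\Big(1-\frac{q\alpha}2\Big)G(y)$$
for a large constant $C$. Since $G\le ne^C$, Theorem 1(b) completes the proof. ∎

A large population need not become uniform in any reasonable time, so it calls for a different argument.

## 4 Evolutionary Algorithms with Populations

An *elitist scheme* maintains a finite non-empty multiset $P_t$. In step $t+1$ it chooses a parent from $P_t$ and flips each bit independently with probability $p$. It then chooses $P_{t+1}$ as a non-empty submultiset of $P_t$ and the offspring, such that the worst fitness does not decrease. Both choices may depend on the history and on further randomness in any way.

Let $W_t$ be the largest deficit in $P_t$, and let $B_t$ be the smallest deficit seen up to time $t$. Put
$$\sigma(t)=\min\{s>t:W_s\le B_t\}.$$
The scheme has *takeover time at most $L$* if $\mathbb E[\sigma(t)-t]\le L$ for every $t$ and every history up to time $t$. Since $\sigma$ is non-decreasing, the expected remaining length of a takeover in progress is also at most $L$.

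The main example is the *$(\mu+\lambda)$-EA*. In each generation it creates $\lambda$ offspring from uniformly random parents and keeps the best $\mu$ of all points, with ties broken arbitrarily. Here $P_t$ consists of the parents and of those offspring of the current generation that are at least as fit as the worst parent.

**Lemma 6.** *The $(\mu+\lambda)$-EA has takeover time $O\big((\mu+\lambda)\big(1+\frac{\log\mu}{\log(2+\lambda/\mu)}\big)\big)$.*

*Proof.* Call a point good if its deficit is at most $B_t$. After at most $\lambda$ steps there is a good parent. Let $s=1+\lceil\lambda/\mu\rceil$. If $k$ parents are good, each offspring is good with probability at least $e^{-c}k/(2\mu)$. So $(s-1)k$ good offspring appear within $2e^c(\mu+\lambda)$ expected steps. At the end of that generation at least $\min\{\mu,sk\}$ parents are good. It suffices to repeat this $\lceil\log_s\mu\rceil$ times. ∎

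### 4.1 Linear Functions

**Theorem 7.** *For every linear function and every initial population, an elitist scheme with takeover time at most $L$ has expected optimization time at most*
$$\frac{e^c}{c}\,n\ln n+O\big(nL+n\sqrt{\ln n}\big).$$

Witt [12, Section 6] proved the following lower bound. Every algorithm that starts from polynomially many uniformly random points, selects by fitness values, and uses only mutation with rate $c/n$ needs at least $(1-o(1))\frac{e^c}{c}n\ln n$ expected steps on every function with a unique optimum. With Lemma 6 we obtain:

**Corollary 8.** *On every linear function, the $(\mu+\lambda)$-EA has expected optimization time*
$$O\Big(n\log n+n(\mu+\lambda)\Big(1+\frac{\log\mu}{\log(2+\lambda/\mu)}\Big)\Big).$$
*For $\lambda=1$ this is $O(n\log n+\mu n\log\mu)$. If the second term in the display is $o(n\log n)$, the expected optimization time is $(1\pm o(1))\frac{e^c}{c}n\ln n$.*

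The idea of the proof is as follows. We flatten the weights at an index for which heavy zeros are flipped only rarely. As long as none is flipped, $G$ behaves like the true deficit, and we find a potential of the whole population that cannot increase. When a heavy zero is flipped, we wait for the population to settle and show that the expected gain exceeds the penalty.

Put $K=12ce^c$ and $C=10^5ce^c(L+\sqrt{\ln n})$. A *scale* consists of $m$ and $J$ as in Section 2, together with numbers $a,h>0$ such that
$$g_j\ge h\ \text{ for all }j\in J,\qquad \delta:=pLa/h\le 1/10.$$
A point with $G\le a$ then has at most $a/h$ heavy zeros. Given a scale, let $H=\rho F-G$. This is a sum of non-negative terms over the heavy zeros. Define
$$\Gamma_t=\max_{y\in P_t}G(y),\qquad V_t=\rho W_t-\min_{y\in P_t}H(y)=\max_{y\in P_t}\big(G(y)+\rho(W_t-F(y))\big)\ge\Gamma_t.$$

A *round* lasts from a time $t$ to $\sigma(t)$. It is *quiet* if none of its steps flips a heavy zero of the parent's ancestor in $P_t$. (A point counts as its own ancestor.) To *settle* means to run rounds until one of them is quiet, but to *abort* if $\Gamma>a$ before some round. The *value* $U$ of settling is the final $V$ in the first case and the final $\Gamma$ in the second.

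**Lemma 9.** *(a) If $\Gamma_t\le a$, the round starting at $t$ is quiet with probability at least $1-\delta$. In that case*
$$V_{\sigma(t)}\le\rho B_t-\min_{y\in P_t}H(y)\le\Gamma_t.$$
*(b) Settling from time $t$ takes at most $2L$ steps in expectation. Its value satisfies $U\le\Gamma_t+\Lambda^*$, where $\Lambda^*\ge0$ and $\mathbb E[\Lambda^*]\le6\delta\frac{cL}{C}\min\{h,a\}$.*

In particular, settling aborts if and only if $U>a$.

*Proof.* (a) Each step destroys quietness with probability at most $pa/h$, which gives the first claim. In a quiet round every descendant keeps the heavy zeros of its ancestor, so $\min H$ does not decrease. Also $W_{\sigma(t)}\le B_t\le F(y)$ for all $y\in P_t$.

(b) By (a), the expected number of rounds is at most 2. A member at the end of a round has no larger deficit than its ancestor at the start. Apply Lemmas 3 and 4, with $y(s)$ the ancestor of the parent. They show that a round increases $\Gamma$ by at most some $\Lambda\ge0$ with $\mathbb E[\Lambda]\le3\delta hcL/C$. If $h>a$, there are no heavy zeros and we may take $\Lambda=0$. Summing over the rounds and using (a) for the quiet round gives the claim. ∎

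A step is *heavy* if it flips a heavy zero of its parent.

**Lemma 10.** *Let $V_t\le a$, and condition on the parent $x$ of the next step. For each zero $i\ge m$ of $x$ put*
$$d_i=\min\{\rho w_i,\ V_t-G(x)+g_i\}\ge g_i.$$

*(a) We have $\sum_id_i\ge\min\{V_t,\rho F(x)\}-\sum_{j<m}g_j$.*

*(b) If the step is not heavy, then $V_{t+1}\le V_t-\rho(W_t-W_{t+1})$.*

*(c) If we settle after a heavy step and obtain the value $U$, then*
$$\mathbb E\big[(V_t-U)\mathbf 1_{\rm heavy}\big]\ge(1-2\delta-K/C)\,q\sum_{i\in J}d_i\ \ge\ \frac q2\sum_{i\in J}d_i .$$

*Proof.* (a) If all $d_i$ equal $\rho w_i$, their sum is at least $\rho F(x)-\sum_{j<m}g_j$. Otherwise it is at least $V_t-G(x)+\sum_ig_i\ge V_t-\sum_{j<m}g_j$.

(b) The offspring has all heavy zeros of $x$, so $\min H$ does not decrease.

(c) Let $y$ be the offspring. If $y$ is kept, then $F(y)\le W_t$, and Lemma 3 gives
$$G(y)\le G(x)+\rho(W_t-F(x))+\pi(x,y)\le V_t+\pi(x,y).$$
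So after any heavy step, $U\le V_t+\pi(x,y)+\Lambda^*$. Let $S$ be the sum of $g_i$ over the heavy zeros of $x$. Then $\mathbb E[\pi(x,y)]\le p^2Sn/C$, and the step is heavy with probability at most $pS/h$. By Lemma 9(b), the two error terms contribute at most
$$pS\Big(\frac cC+6\delta\frac{cL}C\Big)\le qS\Big(\frac KC+\delta\Big).$$

Now suppose that the mask is $\{i\}$ for a heavy zero $i$ of $x$, which has probability $q$. Then $\Gamma_{t+1}\le V_t\le a$ and $B_{t+1}\le F(y)\le W_t-w_i$. With probability at least $1-\delta$ the first round is quiet, and then
$$U\le\rho F(y)-\min_{z\in P_t\cup\{y\}}H(z)\le\max\{V_t-\rho w_i,\ G(x)-g_i\}=V_t-d_i.$$
Since $S\le\sum_{i\in J}d_i$, the claim follows. ∎

The next lemma covers the start phase. Let $X_t=\max_{y\in P_t}G^*(y)$. If $X_t<1$, all members are optimal.

**Lemma 11.** *For $1/2\le\xi\le n$ and any initial population, the expected time until $X_t\le\xi$ is $O(nC+n\ln(n/\xi))$.*

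*Proof.* We divide the run into *stages*. For a stage that starts with $X_t=X>0$, use the scale
$$m=m(X)=\min\Big\{j:\sum_{l\le j}g_l>\frac X{100}\Big\},\quad J=\{j:\rho_j<\rho_m\},\quad a=100X,\quad h=\frac{CX}{100n}.$$
For $j\in J$, inequality (1) gives $g_jn/C\ge\sum_{l\le m}g_l>X/100$. Also $\delta=10^4cL/C\le1/10$. So this is indeed a scale. A member with $G^*=X$ has a zero at some position $\ge m$, so $g_m\le X$.

The stage begins by settling, which gives a value of expectation at most $1.001X$. It continues with *moves*, as long as no abort has occurred and $\min\{V,\rho B\}>X/25$. A move starts with one step.

- If the step is heavy, we settle.
- If its mask is $\{i\}$ for a zero $i\ge m$ of the parent with $i\notin J$, we run one round. If a heavy step occurs in this round, we interrupt the round and settle.
- Otherwise the move is over.

The value after a move is $U$ if we settled, and $V$ otherwise.

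Consider the second case. By Lemma 10, $V$ does not increase before a heavy step, and a heavy step together with its settling does not increase the value in expectation. The round contains a heavy step with probability at most $Lpa/h=\delta$. If it contains none, $W$ drops by at least $w_i$, so $V$ drops by at least $\rho w_i\ge d_i$.

Together with Lemma 10(c), this shows that a move decreases the value by at least $qD/2$ in expectation, where $D=\sum_id_i$. Lemma 10(a) gives $D\ge3X/100$. The parent has at most $D/g_m$ zeros at positions $\ge m$. So the expected length of the move is at most
$$1+\frac{3LpD}{g_m}\le\Big(\frac{34}X+\frac{3Lp}{g_m}\Big)D.$$
By Theorem 1(a), all moves together take $O(n+LX/g_m)$ expected steps, and the final value has expectation at most $1.001X$.

If the moves end because $\rho B\le X/25$, we append one round, after which $\Gamma\le\rho W\le X/25$. Since $g_m\le X$, the whole stage has expected length $O(n+LX/g_m)$.

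Let $X'$ be the value of $X_t$ at the end of the stage. Without an abort, (2) gives $X'\le X/20$. After an abort with value $U>100X$, it gives $X'\le1.001U$, and so $\sqrt{X'}\le1.001U/\sqrt{100X}$. Therefore
$$\mathbb E\big[\sqrt{X'}\big]\le\sqrt{X/20}+0.11\sqrt X\le\tfrac12\sqrt X.$$
Suppose that a stage starts in $(2^{k-1},2^k]$. By Markov's inequality, the stage $s$ places later starts above $2^{k-1}$ with probability at most $\sqrt2\cdot2^{-s}$. So in expectation fewer than three stages start in each such interval.

There are $O(C+\ln(n/\xi))$ intervals between $\xi$ and $ne^C$, which accounts for the terms $O(n)$. For the other terms, note that for $X\in(2^{k-1},2^k]$
$$\frac X{g_{m(X)}}\le4\int_{2^{k-2}}^{2^{k-1}}\frac{dy}{g_{m(y)}}.$$
The set of $y$ with $m(y)=j$ has length $100g_j$. So the right-hand sides sum to at most $400n$, and these terms contribute $O(nL)=O(nC)$. ∎

*Proof of Theorem 7.* Let $a=n/(L\ln n)$ and $\xi=a/\ln n$. If $\xi<1$, then $L>n/\ln^2n$, and Lemma 11 with target $1/2$ gives the bound $O(nL)$. Otherwise we reach $X_t\le\xi$ in $O(nC)$ expected steps.

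From then on use the scale with $m=1$, $J=[n]$, $h=1$ and this $a$, so that $\delta=c/\ln n$. We settle, which gives a value of expectation at most $2\xi$. Then we make moves as above until an abort occurs or $V=0$. Now every position is heavy.

A quiet round does not improve $B$, so it ends with $W=B$. A step that is not heavy preserves this equality. Hence every move starts with $\rho F(x)=\rho W\ge V$, and Lemma 10(a) gives $\sum_id_i\ge V$. Also $V\ge1$ unless all members are optimal.

Replace the value by zero after an abort. By Lemma 10 and Theorem 1(b), the expected number of moves is at most
$$\frac{1+\ln n}{q\,(1-2\delta-K/C)}.$$
Each move has expected length at most $1+2Lpa=1+2\delta$. The product of these two bounds is $\frac{e^c}{c}n\ln n+O(n\sqrt{\ln n})$.

The values form a supermartingale, so an abort has probability at most $2\xi/a=2/\ln n$. After an abort, Lemma 11 finishes the optimization in $O(nC+n\ln n)$ expected steps. This adds $O(nC)$ to the expectation. ∎

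### 4.2 The Binary Value Function

**Theorem 12.** *Let $2\le\mu\le n^{1/3}$. The $(\mu+1)$-EA, started from a uniformly random population, has expected optimization time $\Theta(n\log n+\mu n\log\mu)$ on BinVal.*

By Corollary 8 and Witt's lower bound, it remains to prove $\Omega(\mu n\log\mu)$, and we may assume that $\mu$ exceeds a large constant. Let the integer $L=\Theta(\mu\ln\mu)$ bound the takeover time.

In this subsection position 1 is the most significant, so that fitness is the lexicographic order. A *$j$-class* consists of all members with a given prefix of length $j$. The deleted point always has the smallest $j$-prefix. Hence the $j$-prefixes form a Markov chain of their own. We may generate this chain first, and afterwards choose each parent uniformly from its class and flip the positions beyond $j$ independently.

The idea is to follow the lineage of a random member. Most flips on it were never exposed to selection, and these give no net gain. We show that a selected flip is, with constant probability, $\Omega(\mu\log\mu)$ steps away from all more significant flips on the lineage. There is room for only one such flip in every $\Omega(\mu\log\mu)$ steps.

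We begin with three preliminary facts. Let $\Phi(s,t)$ be the largest number of flips in steps $s+1,\dots,t$ on the lineage of a member of $P_t$.

**Lemma 13.** *(a) For every $s$ and every finite stopping time $\tau\ge s$,*
$$\Phi(s,\tau)\le\log_2\mu+2e^c(\tau-s)/\mu+\zeta,\qquad\text{where }\Pr[\zeta>r]\le2^{-r}\text{ for }r\ge0.$$

*(b) For $t\ge L\ln^2n$, the Hamming diameter of $P_t$ has expectation $O(\log\mu)$.*

*(c) Given the $(j-1)$-prefixes of $P_t$, it is at least as likely that all members have a one at position $j$ as that all have a zero there.*

*Proof.* (a) Let $\varphi(y)$ count the flips on the lineage of $y$ after time $s$. Then $(1+e^c/\mu)^{s-t}\sum_{y\in P_t}2^{\varphi(y)}$ is a supermartingale with initial value $\mu$. Apply Markov's inequality at time $\tau$.

(b) Let $b$ be a large integer constant and $d=\lceil n/(b^2L)\rceil$. Consider any population, with best member $x$. Its *front* $S$ is the set of the first $d$ zeros of $x$, and $j_0=\max S$. If $x$ has fewer than $d$ zeros, let $S$ consist of all of them and put $j_0=n$. Let $S'$ be the set of positions at which some member first differs from $x$, so $|S'|<\mu$.

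Call a window of three blocks of $bL$ steps *successful* if the following hold.

- No position of $S'$ is flipped.
- In the first and in the third block, the takeover that starts with the block is completed and no position of $S$ is flipped.
- If $|S|=d$, exactly one mask of the second block meets $S$, and it has size one. If $|S|<d$, no mask of the second block meets $S$.

The first condition fails with probability $O(\mu L/n)=o(1)$. Given the past, the condition on the first or third block fails with probability $O(1/b)$, and the condition on the second block holds with probability $\Omega(1)$. So a window is successful with probability at least some constant $\kappa>0$.

Without a flip in $S\cup S'$, no lineage can obtain a larger $j_0$-prefix than $x$. So if $|S|<d$, a successful window ends with copies of $x$. If $|S|=d$, the parent of the special step is at least as fit as $x$, so it has the $j_0$-prefix of $x$. Its offspring has a larger prefix, and at the end of the window all members descend from this offspring.

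Now lay out windows backwards from time $t$. If the $k$-th most recent one is successful, the diameter of $P_t$ is at most $2\Phi(t-3bLk,t)$. By (a), this has second moment $O(k^2\log^2\mu)$. The $k-1$ most recent windows all fail with probability at most $(1-\kappa)^{k-1}$. The Cauchy–Schwarz inequality and summation over $k$ give $O(\log\mu)$. The event that all windows fail contributes $ne^{-\Omega(\ln^2n)}=o(1)$.

(c) Condition on the whole chain of $(j-1)$-prefixes, and record for each class the number of ones at position $j$. A deletion removes a zero from the prescribed class if possible. Compare this with the process that removes a one if possible. The probability that an offspring has a one increases with the count in its parent's class. So the two processes can be coupled such that the first has at least as many ones in every class. By symmetry, the ones of the second process are distributed like the zeros of the first. ∎

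The next lemma describes a favourable mutation within one class. Consider a class that starts with one member and passes through a prescribed sequence of births and deaths. It first has $N^\circ-1$ births and no deaths. Afterwards each birth is followed at once by a death, and further deaths may occur. The final size is $N^*\ge1$. Each parent is a uniformly random member.

Mark the offspring of the $k$-th birth and all its descendants, and let each death remove an unmarked member if possible. Let $u_k$ be the expected final fraction of marked members. With $N_k$ the size before the $k$-th birth, put
$$\vartheta_k=\frac1{N_k+1},\qquad \Pi_k=\prod_{l>k}\Big(1+\frac1{N_l}\Big),\qquad v_k=\min\Big\{1,\frac{\Pi_k}{N^*}\Big\}.$$

**Lemma 14.** *(a) We have $v_k/16\le u_k\le v_k$.*

*(b) Let $N^*\ge2$ and $0<\eta<1$. If $I$ is an initial or a final interval of births with $\sum_{k\in I}\vartheta_k\le\frac\eta2\ln N^*$, then $\sum_{k\in I}v_k\le\eta\sum_kv_k$.*

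*Proof.* (a) Let $M$ be the number of marked members. The $l$-th birth multiplies $M$ by $1+1/N_l$ in expectation, which gives the upper bound. It multiplies $M(M+1)$ by $1+2/N_l\le(1+1/N_l)^2$ in expectation.

Stop when $M$ reaches $N^*$. Before that no marked member dies, and after that the final class is certain to be completely marked. Dividing $M$ by the accumulated factors $1+1/N_l$ thus gives a stopped martingale with mean 1 and second moment at most 2. By the Paley–Zygmund inequality, its final value is at least $1/2$ with probability at least $1/8$. In that case the final marked fraction is at least $v_k/2$.

(b) We use $\ln(1+1/N_k)\le2\vartheta_k$ and
$$\Pi_{k+1}/\vartheta_{k+1}=N_{k+1}\Pi_k\le\Pi_k/\vartheta_k.$$
The last inequality is an equality among the first $N^\circ-1$ births. On these births $v_k/\vartheta_k$ is therefore non-decreasing, and their $\vartheta_k$ sum to at least $\frac12\ln N^\circ\ge\frac12\ln N^*$. This proves the claim for initial intervals.

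The births with $\Pi_k\le N^*$ form a final interval, on which $v_k/\vartheta_k$ is non-increasing. The product of $1+1/N_k$ over this interval is at least $N^*$. So its $\vartheta_k$ also sum to at least $\frac12\ln N^*$, which proves the claim for final intervals. ∎

**Lemma 15.** *Let $t\ge L\ln^2n$ and $R=\lceil\mu\ln^2\mu\rceil$. From $P_t$ to $P_{t+R}$, the expected average number of ones increases by at most $O(\log\mu)$.*

*Proof.* We call these $R$ steps the *epoch* and renumber them, so that it starts from $P_0$. Let $z$ be a uniformly random member of $P_R$. "The lineage" always means that of $z$. Let $\Delta$ be the number of ones of $z$ minus that of its ancestor in $P_0$. By Lemma 13(b), it suffices to show $\mathbb E[\Delta]\le O(\log\mu)$. We *rank* the members of a population from worst to best.

*Segments.* Let $\mathcal H_j$ consist of $P_0$, the $j$-prefixes of all parents and of $z$, and the restrictions of all masks to $[j]$. Call the epoch *$j$-clean* if every position in $[j]$ that is flipped at all is flipped only once and has the same value throughout $P_0$.

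In a $j$-clean epoch, the $j$-prefix of a point reveals which steps of its lineage flipped a position in $[j]$. For $z$ we call these steps *$j$-cuts*. They divide the other steps of the epoch into *$j$-segments*. During a segment the lineage stays in one $j$-class. Given $\mathcal H_j$, it leaves the segment through a uniformly random member of that class. If the segment follows a cut, its class consists of the offspring of that cut and of its descendants without further flips in $[j]$.

A *birth* of a segment is a step whose parent lies in the class and whose mask avoids $[j]$. The segment is *selective* if its class is the worst $j$-class before one of its steps, and *neutral* otherwise. A class loses no member before it is the worst. From then on it stays the worst and does not grow. So a selective segment that follows a cut has the form of Lemma 14. All this is determined by $\mathcal H_j$.

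Given $\mathcal H_{j-1}$, position $j$ is flipped in a prescribed step and in no other with probability $p'=p(1-p)^{R-1}$.

*Neutral flips.* Count the positions $j$ for which the epoch is $j$-clean and the lineage flips $j$ in a $(j-1)$-cut or in a neutral $(j-1)$-segment. Let $X^+$ count those flipped to one, and $X^-$ those flipped to zero.

A cut lies on the lineage with certainty. In a neutral segment the class loses no member, so a birth at class size $N$ lies on the lineage with probability $1/(N+1)$, whichever way $j$ was flipped. Given $P_0$, the expected contribution of $j$ to $X^+-X^-$ is therefore
$$p'\,\Theta_j\cdot\big(\mathbf 1[P_0\text{ has only zeros at }j]-\mathbf 1[P_0\text{ has only ones at }j]\big),$$
where $\Theta_j\ge0$ depends only on the $(j-1)$-prefixes of $P_0$. By Lemma 13(c),
$$\mathbb E[X^+-X^-]\le0.\tag{3}$$

*Selected flips.* Put $\beta=1/512$ and $\ell=\lfloor e^{-7/\beta}\mu\ln\mu\rfloor$. Call a selective segment that follows a cut *good* if

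1. $N^*\ge\mu^{1/4}$;
2. the $\vartheta_k$ of the births in its first $\ell$ steps sum to at most $\beta\ln\mu$, and the same holds for its last $\ell$ steps;
3. at most $\ln^2\mu$ of its births have $k\ge N^\circ$ and $N_k\le\sqrt\mu$.

Let $A$ count the positions $j$ for which the epoch is $j$-clean and the lineage flips $j$ from 0 to 1 in a good $(j-1)$-segment. Suppose that the epoch is $(j-1)$-clean and that $P_0$ has only zeros at $j$. Given $\mathcal H_{j-1}$, the probability that $j$ is counted through the $k$-th birth of a given good segment is exactly $p'u_k$.

Apply Lemma 14 with $\eta=8\beta$. The births in the first and last $\ell$ steps carry at most a fraction $16\cdot2\eta=1/2$ of $\sum_ku_k$. So in expectation at least half of the flips counted by $A$ are more than $\ell$ steps away from the cuts bounding their segment.

Any two such flips are more than $\ell$ steps apart, because the flip at the more significant position is a cut for the other one. Hence
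$$\mathbb E[A]\le2(R/\ell+1)=O(\log\mu).\tag{4}$$

Let $A'$ count those flips of $A$ for which $k\ge N^\circ$ and the parent has rank less than $\mu^{1/4}$. Whether a flip at $j$ is counted by $A$ is determined by $\mathcal H_j$. Given $\mathcal H_j$, its parent is uniform in a class of size $N_k$. So the rank condition has probability at most $\min\{1,\mu^{1/4}/N_k\}$. Since $v_k$ is non-increasing, conditions 1 and 3 give
$$\sum_{k\ge N^\circ}v_k\min\Big\{1,\frac{\mu^{1/4}}{N_k}\Big\}\le\Big(\mu^{-1/4}+\frac{\ln^2\mu}{N^\circ-1}\Big)\sum_kv_k.$$
With Lemma 14(a) and (4), we obtain $\mathbb E[A']=O(\mu^{-1/4}\ln^3\mu)$.

*Exceptional events.* Let $x$, $S$ and $j_0$ be defined for $P_0$ as in the proof of Lemma 13(b). Let $\mathcal E$ be the union of the following events.

(i) *The epoch is not $n$-clean.* By Lemma 13(b), the members of $P_0$ disagree in $O(\mu\log\mu)$ positions in expectation. So this has probability $O(R^2/n)=O(\mu^{-1/2})$.

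(ii) *Some selective segment that follows a cut violates condition 2.* Condition on all masks. Fix a step $s$, an index $j$ and a window of $\ell$ steps. Consider the offspring of $s$ and its descendants without further flips in $[j]$. When $N$ of them are alive, a step is a birth among them with probability at most $N/\mu$. For $\theta=7/\beta$ we have
$$1+\frac N\mu\big(e^{\theta/(N+1)}-1\big)\le1+\frac{e^\theta}\mu .$$
So the sum of $1/(N+1)$ over the births in the window exceeds $\beta\ln\mu$ with probability at most $\exp(\ell e^\theta/\mu-\theta\beta\ln\mu)\le\mu^{-6}$. It suffices to consider indices $j$ that occur in some mask. The expected number of cases is thus $O(R^3)$, and the total probability is $O(\mu^{-2})$.

(iii) *Some selective segment that follows a cut violates condition 3.* The ranks of the parents are independent, uniform, and independent of the masks. Consider the windows of $\lceil8e^c\sqrt\mu\rceil$ steps that start in the epoch. By Chernoff bounds, with probability $1-O(\mu^{-2})$ each of them has

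- at least $\sqrt\mu$ steps with an empty mask and a parent of rank above $\sqrt\mu$, and
- at most $\ln^2\mu$ steps with a parent of rank at most $\sqrt\mu$.

Once a worst class has size at most $\sqrt\mu$, it then dies out within one window and has at most $\ln^2\mu$ further births.

(iv) *The point $z$ has rank less than $\mu^{1/4}$, or some step flips a position of $S$ in a parent of rank less than $\mu^{1/4}$.* This has probability at most $(1+Rpd)\mu^{-3/4}=O(\mu^{-1/2})$.

(v) *We have $A'>0$.*

Altogether $\Pr[\mathcal E]=O(\mu^{-1/5})$.

*The relevant segments are good.* Assume that $\mathcal E$ does not occur, and let $t_0$ be the first $j_0$-cut, if there is one. We claim that for $j\ge j_0$, every selective $j$-segment after $t_0$ is good.

Take a counterexample with minimal $j$. It must have $N^*<\mu^{1/4}$. So the lineage leaves it through a member $y$ of the worst $j$-class, and $y$ has rank less than $\mu^{1/4}$. By (iv), $y$ is not the final point, so it is the parent in a cut. Let $i\le j$ be the first position flipped in that cut.

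The $(i-1)$-class of $y$ is the worst one, and all members agree at position $i$. Since the offspring survives, the flip is from 0 to 1. If $i\le j_0$, then $i\in S$, which contradicts (iv). Otherwise the step is a birth with $k\ge N^\circ$ in a selective $(i-1)$-segment after $t_0$. That segment is good by minimality of $j$. So the flip is counted by $A'$, which contradicts (v).

*Conclusion.* Outside $\mathcal E$, every flip from 0 to 1 on the lineage is counted by $X^+$ or by $A$, or lies in $S$, or occurs no later than $t_0$. (If there is no $j_0$-cut, read $t_0=R$.) If $|S|<d$, all these flips lie in $S$. The expected number of flips in $S$ during the epoch is at most $Rpd=O(\log\mu)$.

If $|S|=d$, let $\tau$ be the first time at which all members have a larger $j_0$-prefix than $x$. This happens at the latest after one takeover, then one mask consisting of a single position of $S$, and then another takeover. So $\mathbb E[\tau]\le2L+1/(dq)=O(L)$. By time $\tau$ every lineage has flipped a position in $[j_0]$, so $t_0\le\min\{\tau,R\}$. By Lemma 13(a), the lineage has $O(\log\mu)$ flips up to $t_0$ in expectation.

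On $\mathcal E$ we use $\Delta\le X^+-X^-+2\Phi(0,R)$. By Lemma 13(a) and the Cauchy–Schwarz inequality,
$$\mathbb E[\Phi(0,R)\mathbf 1_{\mathcal E}]=O(\mu^{-1/10}\ln^2\mu)=O(1).$$
Together with (3) and (4), this gives $\mathbb E[\Delta]\le O(\log\mu)$. ∎

*Proof of Theorem 12.* In expectation, the largest number of ones in the initial population is $n/2+o(n)$. The first $\lceil L\ln^2n\rceil$ steps flip $o(n)$ bits in expectation.

Let $k=\lfloor\varepsilon n/\ln\mu\rfloor$ for a small constant $\varepsilon>0$, and run $k$ further epochs. By Lemmas 15 and 13(b), the largest number of ones in the population then has expectation at most
$$n/2+o(n)+O(k\log\mu)\le2n/3.$$
The optimum is never lost once it is found. So with probability at least $1/3$ it has not appeared within $kR=\Omega(\mu n\log\mu)$ steps. ∎

Two questions remain open. Our lower bound covers only $\mu\le n^{1/3}$, since its proof needs epochs in which no position is flipped twice. And the constant in Theorem 5 grows exponentially in $\mu\log\mu$, so we do not know whether the $(\mu+1)$-GA optimizes all linear functions in $O(n\log n)+n\cdot\mathrm{poly}(\mu)$ steps.
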